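\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\kl}{d_{\mathrm{KL}}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Pa}{\mathbf{Pa}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact sampling and optimal learning of\\ interventional distributions}
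\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
We study how many observational samples are needed to learn an identifiable
interventional distribution $P_{\ve x}(\ve Y)$. The causal graph has $n$ observable
variables over an alphabet of size $q$, in-degree at most $d$, and c-components of size
at most $k$. The intervention meets $\ell$ c-components, each $\alpha$-strongly
positive. For $\ve Y=\ve V\setminus\ve X$, Bhattacharyya, Gayen, Kandasamy, Raval and
Vinodchandran (AISTATS 2022) reached total variation error $\eps$ with
$\wt O(nk^{O(k)}q^{O(k\ell+kd)}\alpha^{-k\ell}\eps^{-2})$ samples, and asked for a
better dependence on $d,k,\ell,\alpha$ and $q$.

We show that, in every graph and for every identifiable query, an \emph{exact} sample of
$P_{\ve x}(\ve Y)$ can be produced from at most $3\alpha^{-\ell}$ observational samples
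in expectation. This is optimal up to the factor $3$. From it we obtain an efficient
learner with failure probability $\delta$ that uses
\[
O\left(\frac{(n/k)(q^{d+1}-q^d+1)^k+\log(1/\delta)}{\alpha^{\ell}\eps^2}\right)
\]
samples. For $d\ge2$ and large $n$, we prove a lower bound that matches this in all
parameters at once, up to an absolute constant.
\end{abstract}

\section{Introduction}

To learn a distribution, in the sense of Kearns et al.~\cite{KMRRSS94}, is to build from
samples an \emph{evaluator}, which returns the mass of a nearby distribution at any given
point, or a \emph{generator}, which draws from that distribution. In causal inference the
samples do not come from the target. We watch a system running undisturbed, and we want
the distribution it would have if some of its variables were set by force. This paper
determines the cost of that mismatch.

We use Pearl's causal Bayes nets~\cite{Pearl09}; definitions are in
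Section~\ref{sec:prelims}. A known graph $G$ has a set $\ve V$ of $n$ observable
variables over an alphabet $\Sigma$ of size $q$, together with hidden confounders. The
confounders link the observable variables into \emph{c-components}. We receive samples
from the observational distribution $P$. The target is $P_{\ve x}(\ve Y)$, the law of
$\ve Y$ after $\ve X$ is set to $\ve x$. Shpitser and Pearl~\cite{SP06} and Huang and
Valtorta~\cite{HV06} characterized when the target is \emph{identifiable}, that is,
determined by $P$.

Bhattacharyya, Gayen, Kandasamy, Raval and Vinodchandran~\cite{BGKRV22} made this
characterization quantitative. Suppose that $G$ has in-degree at most $d$ and
c-components of size at most $k$, and that $\ve X$ meets $\ell$ c-components. Suppose also
that each of these $\ell$ components is \emph{$\alpha$-strongly positive}: every assignment
to the component and its parents has probability at least $\alpha$. They learn an
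identifiable $P_{\ve x}(\ve V\setminus\ve X)$ to total variation distance $\eps$ from
\begin{equation}\label{eq:old}
\wt O\left(\frac{n\,k^{O(k)}q^{O(k\ell+kd)}}{\alpha^{k\ell}\eps^2}\right)
\end{equation}
samples, and leave the dependence on $d,k,\ell,\alpha$ and $q$ as an open problem. To our
knowledge, \eqref{eq:old} is still the best bound for general interventions. Under the same
assumptions we prove the following. Throughout,
\[
\Gamma:=(q^{d+1}-q^d+1)^k\le q^{k(d+1)}.
\]

\begin{theorem}[Informal]\label{thm:inf1}
For every identifiable $P_{\ve x}(\ve Y)$, a generator for a distribution $\eps$-close to it
can be learned with probability $1-\delta$ from
\[
m=O\left(\frac{n\Gamma/k+\log(1/\delta)}{\alpha^{\ell}\eps^2}\right)
\]
samples of $P$, in time polynomial in $m$. When $\ve Y=\ve V\setminus\ve X$, we also obtain
an evaluator.
\end{theorem}

The exponent of $1/\alpha$ drops from $k\ell$ to $\ell$. The factors $k^{O(k)}$ and
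$q^{O(k\ell)}$ disappear, as do the hidden logarithms. The generator is available even when
$P_{\ve x}(\ve V\setminus\ve X)$ is not identifiable. An efficient evaluator for
arbitrary $\ve Y$ would imply $\mathrm{SZK}\subseteq\mathrm{BPP}$~\cite{BGKRV22}.

The algorithm of \cite{BGKRV22} estimates probability tables and follows their errors
through the identification formula. We instead carry out the identification on the
samples themselves, with no error.

\begin{theorem}[Informal]\label{thm:inf2}
For every graph and every identifiable $P_{\ve x}(\ve Y)$, one exact sample of
$P_{\ve x}(\ve Y)$ can be produced from an expected number of at most $3\alpha^{-\ell}$
samples of $P$.
\end{theorem}

This bound does not involve $n$, $d$, $k$ or $q$, and the sampler does not need to know
$\alpha$. So any statistical task that can be solved from $M$ experiments can be solved from
$3M\alpha^{-\ell}$ observations on average. For instance, an identifiable probability
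$P_{\ve x}(\ve y)$ can be estimated to $\pm\eps$ from $O(\alpha^{-\ell}\eps^{-2})$
observations in any graph.

The difficulty is that identification alternates between dividing by conditional
probabilities and summing out variables. Each step can be simulated by waiting for a
suitable sample, but the obvious bounds on the waiting times multiply. We find a measure
of cost that, along each string, stays below a fixed multiple of the current probability
of that string. Both steps preserve this bound with no loss (Lemma~\ref{lem:closure}).

Neither theorem can be improved by more than a constant factor.

\begin{theorem}[Informal]\label{thm:inf3}
For all $d,q\ge2$, $k,\ell\ge1$, $\alpha\le1/q$ and $n\ge8(\ell+k(d+1))$, there is a graph
on which exact sampling needs $\alpha^{-\ell}$ observations in expectation. If $\eps$ is below
an absolute constant and $n/\eps^2\ge(kq^d)^{18k}$, then learning on this graph needs the
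number of samples in Theorem~\ref{thm:inf1}, up to an absolute constant.
\end{theorem}

\begin{remark}
Strong positivity forces $\alpha\le1/q$, so every possible $\alpha$ is covered. Some
condition on $n/\eps^2$ is necessary. Without it, we show that for constant $\delta$ the
worst-case sample complexity lies between
\[
\Omega\left(\frac{nq^{k+d}}{k\alpha^\ell\eps^2}\right)
\quad\text{and}\quad
O\left(\frac{n^3q^{k+d}\log q}{\alpha^\ell\eps^4}\right).
\]
Thus the exponent $kd$ can be replaced by $k+d$ at a polynomial cost in $n/\eps$. We do not
determine the exact order in this regime, and we do not claim that the second bound is
achieved efficiently.
\end{remark}

\subsection{Related Work}

Tian and Pearl~\cite{TP02} introduced the factorization into c-components on which the
complete identification algorithms~\cite{SP06,HV06} rest. Richardson et al.~\cite{RERS23}
recast identification as a sequence of fixing operations, and our two operations follow
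their viewpoint. Schulman and Srivastava~\cite{SS16} showed that identification formulas
can be very badly conditioned.

Bhattacharyya et al.~\cite{BGKMV20} studied interventions on a single variable. They proved
an upper bound of $\wt O(nq^{2kd}\alpha^{-k}\eps^{-2})$ and a lower bound of
$\Omega(nq^d\alpha^{-1}\eps^{-2})$, and asked for the gap to be closed. The case $\ell=1$ of
our results does so for $d\ge2$ and large $n$. For a marginal on $f$ variables they used
$\wt O(q^{2(f+k(d+1))^2}\alpha^{-k}\eps^{-2})$ samples; Corollary~\ref{cor:marg} uses
$O(q^f\alpha^{-1}\eps^{-2})$. For ordinary Bayes nets with a known graph,
see~\cite{Das97,CDKS20}.

Rahman et al.~\cite{RJK24} sample from any identifiable effect by training and composing
conditional generative models. Little and Badawy~\cite{LB19} resample data using estimated
weights. Our sampler fits no model. Its basic move is exact matching on
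covariates~\cite{Rub73}, and it belongs to the family of Bernoulli
factories~\cite{KO94,MP05}, which turn samples from an unknown distribution into exact
samples from a function of it. What is new is the bound on its cost.

The learning step uses the Bayes mixture behind Cover's universal
portfolios~\cite{Cov91}, with a differential form of the shrinking argument of Blum and
Kalai~\cite{BK99}. Leave-one-out bounds were turned into high-probability bounds for bounded
losses in~\cite{ACSZ23}; we use Marton's device of conditioning on the bad
event~\cite{Mar86}. Evans~\cite{Eva18} determined the dimension of discrete Bayes nets with
hidden variables, and Claim~\ref{claim:realize} is a quantitative form of his theorem for
one family of graphs.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. Sets of variables are bold capitals, and
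$\ve v_{\ve S}$ is the restriction of an assignment $\ve v$ to $\ve S$. We number the
variables in a topological order, identify $V_i$ with $i$, and write
$\ve S_{\le i}=\ve S\cap\{1,\dots,i\}$, and similarly $\ve S_{<i}$ and $\ve S_{>i}$. We
write $\tv$ for total variation distance and $\kl$ for KL divergence in nats, so that
$2\tv^2\le\kl$ (Pinsker). Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and
$0<\eps<1$, $0<\delta\le1/3$.

We use Wald's identity in the following form. Suppose that each call to a subroutine has
expected cost $c$, and that the decision to make a call depends only on the past. Then the
expected total cost is $c$ times the expected number of calls.

\paragraph{Causality.}
An acyclic directed mixed graph (ADMG) $G$ on $\ve V$ has directed edges, which form a DAG,
and bidirected edges. Let $\Pa(i)$ be the set of parents of $i$ along directed edges, and
let $\Pa^+(\ve S)$ consist of $\ve S$ and all its parents. The in-degree of $G$ is
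$\max_i|\Pa(i)|$. Its \emph{c-components} are the connected components of its bidirected
part.

\begin{definition}[Causal Bayes net]
A causal Bayes net on $G$ has independent hidden variables $\ve U$, one for each bidirected
edge, with arbitrary finite ranges. Each $i\in\ve V$ has a mechanism
$\Pr[v_i\mid\ve v_{\Pa(i)},\ve U]$, which depends on $\ve U$ only through the edges at $i$.
For $\ve S\subseteq\ve V$ put
\[
Q[\ve S](\ve v)=\E_{\ve U}\prod_{i\in\ve S}\Pr[v_i\mid\ve v_{\Pa(i)},\ve U].
\]
The observational distribution is $P=Q[\ve V]$. The interventional distribution is
$P_{\ve x}(\ve v)=1[\ve v_{\ve X}=\ve x]\,Q[\ve V\setminus\ve X](\ve v)$, and
$P_{\ve x}(\ve Y)$ is its marginal on $\ve Y\subseteq\ve V\setminus\ve X$.
\end{definition}

The function $Q[\ve S]$ depends only on the variables in $\Pa^+(\ve S)$.

\begin{definition}[Strong positivity \cite{BGKMV20,BGKRV22}]
A c-component $\ve C$ is $\alpha$-strongly positive if $P$ gives probability at least
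$\alpha>0$ to each assignment to $\Pa^+(\ve C)$.
\end{definition}

\subsection{Identification by Factorization}

Let $\ve T\subseteq\ve S$. Call $\ve T$ \emph{ancestral} in $\ve S$ if no directed edge goes
from $\ve S\setminus\ve T$ to $\ve T$. Call it \emph{separated} in $\ve S$ if no bidirected
edge joins these two sets.

\begin{fact}[\cite{TP02}]\label{fact:tian}
If $\ve T$ is ancestral in $\ve S$, then $Q[\ve T]=\sum_{\ve v_{\ve S\setminus\ve T}}Q[\ve S]$.
If $\ve T$ is separated in $\ve S$, then $Q[\ve S]=Q[\ve T]\,Q[\ve S\setminus\ve T]$.
\end{fact}

By the first part, once the variables outside $\ve S$ are given values, $Q[\ve S]$ is a
distribution on $\Sigma^{\ve S}$. Its successive conditionals are
\[
Q_i[\ve S]:=Q[\ve S_{\le i}]/Q[\ve S_{<i}],\qquad i\in\ve S.
\]
By the second part, wherever the left side is defined,
\begin{equation}\label{eq:sep}
Q_i[\ve S]=Q_i[\ve T]\qquad\text{if $\ve T$ is separated in $\ve S$ and $i\in\ve T$.}
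\end{equation}
In particular, let $i$ lie in a c-component $\ve C$ and put $\ve Z=\Pa^+(\ve C)$. Then
$P(v_i\mid\ve v_{<i})=Q_i[\ve C](\ve v)$, which depends only on $\ve v_{\ve Z_{\le i}}$.
Averaging gives
\begin{equation}\label{eq:local}
P(v_i\mid\ve v_{\ve Z_{<i}})=Q_i[\ve C](\ve v)\qquad\text{whenever }P(\ve v_{\ve Z_{<i}})>0.
\end{equation}
If $\ve C$ is strongly positive, then $Q[\ve C]$, being a factor of $P$, is positive
everywhere. Hence so is $Q[\ve S]\ge Q[\ve C]$ for every $\ve S\subseteq\ve C$.

Given a query $P_{\ve x}(\ve Y)$, let $\ve A$ consist of $\ve Y$ and its ancestors in the
induced graph $G[\ve V\setminus\ve X]$. By Fact~\ref{fact:tian}, $P_{\ve x}(\ve A)$ is
$Q[\ve A]$ with $\ve x$ substituted for $\ve X$. We need the completeness of the
identification algorithm in the following form.

\begin{fact}[\cite{HV06,SP06}]\label{fact:id}
$P_{\ve x}(\ve Y)$ is identifiable if and only if every c-component $\ve D$ of $G[\ve A]$ has
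a chain $\ve C=\ve S^0\supseteq\ve S^1\supseteq\dots\supseteq\ve S^t=\ve D$, where $\ve C$ is
the c-component of $G$ containing $\ve D$ and each set is ancestral or separated in the
previous one. The chains can be found in polynomial time.
\end{fact}

\section{Optimal Learning of Interventional Distributions}\label{sec:upper}

All results in this section are proved under the following assumption.

\begin{assumption}\label{ass}
$P_{\ve x}(\ve Y)$ is identifiable. The c-components that meet $\ve X$ are
$\ve C_1,\dots,\ve C_\ell$, and each of them is $\alpha$-strongly positive.
\end{assumption}

\subsection{Exact Generator}

\begin{theorem}\label{thm:exact}
There is an algorithm that, given $G,\ve x,\ve Y$ and independent samples from $P$, halts
with probability one and outputs a sample whose law is exactly $P_{\ve x}(\ve A)$. The
expected number of samples it reads is at most
\[
\Bigl(1+\frac{q}{(q-1)^2}\Bigr)\alpha^{-\ell}\le3\alpha^{-\ell},
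\]
and it performs $\poly(n)$ operations on symbols per sample read.
\end{theorem}

Since $\ve Y\subseteq\ve A$, this proves Theorem~\ref{thm:inf2}. We first show how to draw a
single variable of one of the $\ve C_j$ from its post-intervention conditional. We then show
how to combine such draws into a sample of the whole network.

Let $p$ be a strictly positive distribution on $\Sigma^N$. A \emph{prefix} is a string of
length less than $N$, possibly empty, and $p(a)$ is the probability of starting with $a$. We
write $a\preceq b$ if $a$ is an initial segment of $b$, and $a\prec b$ if also $a\ne b$.
For a coordinate $j<N$, split strings as $(u,w,z)$ with $u\in\Sigma^{j-1}$ and $w\in\Sigma$.
There are two ways to remove coordinate $j$:
\begin{align*}
\text{\emph{fixing} it to $r$:}&\qquad p'(u,z)=p(u,r,z)/p(r\mid u),\\
\text{\emph{marginalizing} it:}&\qquad p'(u,z)=\textstyle\sum_wp(u,w,z).
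\end{align*}
Both give strictly positive distributions on $\Sigma^{N-1}$. In terms of the chain rule,
fixing deletes the $j$th conditional and substitutes $r$ into the later ones.

\begin{definition}[Streamer]
A \emph{streamer} for $p$ is a procedure that can be opened at any prefix $a$ to create a
\emph{stream}. On each request the stream appends one symbol to its current string, and the
completed string has law $p(\cdot\mid a)$. A stream works only while answering a request. It
may then read fresh observational samples, so separately opened streams are independent.

For prefixes $a\preceq b$, run a stream opened at $a$ to completion. Let $T_{a,b}$ be the
number of samples it reads while answering the request made when its current string is $b$,
with $T_{a,b}=0$ if it never reaches $b$. For $a\prec v\in\Sigma^N$ put
\[
\kappa(a,b)=p(a)\,\E T_{a,b},\qquad\lambda(a,v)=\sum_{a\preceq b\prec v}\kappa(a,b).
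\]
The streamer is \emph{$\beta$-bounded} if $\lambda(a,v)\le p(v)/\beta$ for all such $a$ and $v$.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $p'$ be obtained from $p$ by fixing or marginalizing a coordinate $j<N$. A
$\beta$-bounded streamer for $p$ can be turned into a $\beta$-bounded streamer for $p'$. The
construction does not depend on $p$ or $\beta$.
\end{lemma}

\begin{proof}
We call streams for $p$ \emph{old}, and mark quantities of the new streamer with a prime. Let
$v'=(u,z)\in\Sigma^{N-1}$ and $a\prec v'$. We must show $\lambda'(a,v')\le p'(v')/\beta$.

\emph{Fixing.} Put $\pi=p(r\mid u)$ and $v=(u,r,z)$, so that $p'(v')=p(v)/\pi$.

If $|a|\ge j-1$, write $a=(u,z_0)$. Open an old stream at $a^+=(u,r,z_0)$ and relay its
symbols. Since $p'(a)=p(a^+)/\pi$, we get $\lambda'(a,v')=\lambda(a^+,v)/\pi\le p'(v')/\beta$.

If $|a|<j-1$, open an old stream at $a$ and relay it through coordinate $j-1$. On the next
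request, ask it for coordinate $j$ without relaying the answer. If the answer is $r$, continue
relaying this stream. Otherwise open a second old stream, at the first $j-1$ symbols followed
by $r$, and relay that one. In both cases, given that the first $j-1$ symbols are $u$, the
rest has law $p(\cdot\mid u,r)$, as required.

The first stream contributes $\lambda(a,v)$ to $\lambda'(a,v')$, because $p'(a)=p(a)$. A
second stream is opened at $(u,r)$ with probability $p(u\mid a)(1-\pi)$. Therefore
\[
\lambda'(a,v')=\lambda(a,v)+\frac{p(u)(1-\pi)}{p(u,r)}\,\lambda((u,r),v)
\le\Bigl(1+\frac{1-\pi}{\pi}\Bigr)\frac{p(v)}\beta=\frac{p'(v')}\beta.
\]

\emph{Marginalizing.} If $|a|\le j-1$, open an old stream at $a$ and relay it, skipping
coordinate $j$. Every old request that is counted in $\lambda'(a,v')$ is made at a prefix of
$(u,w,z)$ for some $w$. Hence
\begin{equation}\label{eq:marg}
\lambda'(a,v')\le\sum_w\lambda(a,(u,w,z))\le p'(v')/\beta.
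\end{equation}

If $|a|>j-1$, then $u\prec a$. Open a new stream at $u$, as just defined, and advance it until
it reaches $a$ or first disagrees with $a$. Repeat until some attempt reaches $a$, and relay the
rest of that attempt. The output has law $p'(\cdot\mid a)$.

The expected number of attempts is $p'(u)/p'(a)$, and the expected cost of one attempt is
$\sum_{u\preceq b\prec a}\kappa'(u,b)/p'(u)$. By Wald's identity, the search contributes
$\sum_{u\preceq b\prec a}\kappa'(u,b)$ to $\lambda'(a,v')$. The successful attempt is a stream
opened at $u$ and conditioned on reaching $a$. So its request at $b\succeq a$ contributes
\[
p'(a)\cdot\frac{\kappa'(u,b)/p'(u)}{p'(a\mid u)}=\kappa'(u,b).
\]
Adding up, $\lambda'(a,v')=\lambda'(u,v')$, and \eqref{eq:marg} applies.
\end{proof}

Now let $\ve C$ be one of $\ve C_1,\dots,\ve C_\ell$ and put $\ve Z=\Pa^+(\ve C)$.

\begin{lemma}\label{lem:inner}
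Let $i\in\ve C\cap\ve A$ and $b\in\Sigma^{\ve Z_{<i}}$. We can draw $s\in\Sigma$ with
probability exactly $Q_i[\ve C\cap\ve A](b,s)$, using at most $\alpha^{-1}q^{-|\ve Z_{>i}|-1}$
samples of $P$ in expectation and $\poly(n)$ operations per sample.
\end{lemma}

\begin{proof}
Let $p$ be the marginal of $P$ on $\ve Z_{\le i}$. Its values are at least
$\beta:=\alpha q^{|\ve Z_{>i}|}$. To stream $p$ from a prefix $a$, read samples until one
begins with $a$, and then reveal its remaining symbols as they are requested. Here
$\kappa(a,a)=1$ and all other values of $\kappa$ are $0$. So this streamer is $\beta$-bounded.

We show that the target can be reached from $p$ by fixing and marginalizing coordinates other
than $i$. For $i\in\ve S\subseteq\ve C_{\le i}$, let $p_{\ve S}$ be the distribution $Q[\ve S]$
with the variables outside $\ve S$ set according to $b$. Every fixing below uses the value
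given by $b$.
\begin{enumerate}
\item By \eqref{eq:local}, fixing the coordinates of $p$ outside $\ve C$ gives
$p_{\ve C_{\le i}}$.
\item Let $\ve D$ be the c-component of $G[\ve A]$ containing $i$. Intersect its chain from
Fact~\ref{fact:id} with $\ve V_{\le i}$; each set is still ancestral or separated in the previous
one. Consider consecutive sets $\ve S\supseteq\ve T$. If $\ve T$ is ancestral, then
marginalizing $\ve S\setminus\ve T$ takes $p_{\ve S}$ to $p_{\ve T}$, by Fact~\ref{fact:tian}. If
it is separated, then fixing $\ve S\setminus\ve T$ does so, by \eqref{eq:sep}. We arrive at
$p_{\ve D_{\le i}}$.
\item Fixing $\ve D_{<i}$ leaves $p^*=Q_i[\ve D](b,\cdot)$. This is the target, by
\eqref{eq:sep}, because $\ve D$ is separated in $\ve C\cap\ve A$.
\end{enumerate}
Lemma~\ref{lem:closure} gives a $\beta$-bounded streamer for $p^*$. It has a single request,
whose expected cost equals $\lambda(\emptyset,s)$ for every $s$. That cost is therefore at most
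$\min_sp^*(s)/\beta\le1/(q\beta)$.

The construction has at most $n$ levels. Every stream opens at least one stream of its own on
the level below, or reads a sample if it is on the lowest level. So the number of streams on
each level is at most the number of samples read, and each stream answers at most $n$
requests.
\end{proof}

To combine these draws, enlarge $\ve X$ to $\ve X'=\bigcup_{j\le\ell}(\ve C_j\setminus\ve A)$
and extend $\ve x$ arbitrarily to $\ve x'$. All parents of $\ve A$ lie in $\ve A\cup\ve X$, so
$P_{\ve x'}(\ve A)=P_{\ve x}(\ve A)$ by Fact~\ref{fact:tian}. Let $P^j$ be the distribution
obtained by applying the part of $\ve x'$ that lies in $\ve C_1\cup\dots\cup\ve C_j$. Thus
$P^0=P$ and $P^\ell=P_{\ve x'}$.

Take $\ve C=\ve C_j$ and $F=P^{j-1}$. For $i\in\ve C$ write $Q_i=Q_i[\ve C]$ and
\[
R_i=\begin{cases}Q_i[\ve C\cap\ve A]&\text{if }i\in\ve A,\\ 1[v_i=x'_i]&\text{otherwise.}\end{cases}
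\]
We regard both as conditional distributions of $V_i$ given $\ve Z_{<i}$. By
Fact~\ref{fact:tian}, $P^j=F\prod_{i\in\ve C}R_i/Q_i$.

\begin{algorithm}[ht]
Draw $\ve v$ from $F$\;
\For{$i\in\ve C$ in increasing order}{
  Let $b=\ve v_{\ve Z_{<i}}$ and draw $s\sim R_i(\cdot\mid b)$, using Lemma~\ref{lem:inner} if $i\in\ve A$\;
  \If{$s\ne v_i$}{
    Draw from $F$ until a draw equals $(b,s)$ on $\ve Z_{\le i}$, and replace $\ve v$ by it\;
  }
}
\Return $\ve v$\;
\caption{Sampling $P^j$, given a sampler for $F=P^{j-1}$}\label{algo:match}
\end{algorithm}

\begin{lemma}\label{lem:outer}
The output of Algorithm~\ref{algo:match} has law $P^j$. In expectation it makes at most
$1/\alpha$ draws from $F$, and its calls to Lemma~\ref{lem:inner} read at most
$1/((q-1)\alpha)$ samples of $P$.
\end{lemma}

\begin{proof}
$F$ is the observational distribution of a causal Bayes net on $G$ in which some mechanisms
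outside $\ve C$ have been made constant. So \eqref{eq:local} applies to it, and
$F(b,s)=F(b)Q_i(s\mid b)$ for $i\in\ve C$ and $b\in\Sigma^{\ve Z_{<i}}$.

Put $\rho_i=\prod_{h\in\ve C_{\le i}}R_h/Q_h$. We claim that $\ve v$ has law $F\rho_i$ after
step $i$. By induction it has law $F\rho_{i-1}$ before that step, and $\rho_{i-1}$ is a
function of $b$. So $F(b)>0$, and given $b$ the law of $\ve v$ is $F(\cdot\mid b)$. Given $b$, the
symbol $s$ is independent of $\ve v$. Hence, given $b$ and $s$, the updated $\ve v$ has law
$F(\cdot\mid b,s)$ whether or not it was replaced. Its unconditional law is
\[
F(b)\,\rho_{i-1}(b)\,R_i(s\mid b)\,F(\ve v\mid b,s)=F(\ve v)\rho_i(\ve v).
\]
This proves the claim, and the last step gives $P^j$.

The expected number of draws from $F$ in step $i$ is
\[
\sum_{b:F(b)>0}\sum_sF(b)\rho_{i-1}(b)R_i(s\mid b)\,\frac{1-Q_i(s\mid b)}{F(b)Q_i(s\mid b)}
\le\sum_{b,s}\rho_i(b,s)\bigl(1-Q_i(s\mid b)\bigr).
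\]
The factor $F(b)$ has cancelled, so $F$ itself need not be strongly positive. Let $p$ be the
marginal of $P$ on $\ve Z$, and let $\wt p=p\prod_{h\in\ve C}R_h/Q_h$. By \eqref{eq:local},
$\wt p$ is the distribution obtained from $p$ by replacing its conditionals at $h\in\ve C$ with
$R_h$. In particular $\wt p(b,s)=p(b,s)\rho_i(b,s)$, and the last sum equals
\[
\E_{\ve z\sim\wt p}\left[\frac1{p(\ve z_{\le i})}-\frac1{p(\ve z_{<i})}\right].
\]
This expression is nonnegative for every $i\in\ve Z$. Summing it over all $i\in\ve Z$ and adding
$1$ for the initial draw gives $\E_{\wt p}[1/p(\ve z)]\le1/\alpha$.

Finally, the numbers $|\ve Z_{>i}|$ are distinct for distinct $i\in\ve C$. So the costs in
Lemma~\ref{lem:inner} add up to at most $\alpha^{-1}\sum_{h\ge1}q^{-h}=1/((q-1)\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Algorithm~\ref{algo:match} recursively to sample $P^\ell$, and output the coordinates in
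$\ve A$. Let $c_j$ be the expected number of samples of $P$ read for one draw from $P^j$. Then
$c_0=1$. By Lemma~\ref{lem:outer} and Wald's identity,
$c_j\le\alpha^{-1}\bigl(c_{j-1}+\frac1{q-1}\bigr)$. If $\ell\ge1$ then $\alpha\le1/q$, and so
\[
\alpha^\ell c_\ell\le1+\frac1{q-1}\sum_{j\ge0}\alpha^j\le1+\frac q{(q-1)^2}.
\]
On each of the $\ell\le n$ levels there are at most as many calls as samples read. With
Lemma~\ref{lem:inner}, this gives the bound on operations.
\end{proof}

The sampler reads a random number of samples. The next lemma imposes a fixed budget without
multiplying it by $\log(1/\delta)$.

\begin{lemma}\label{lem:budget}
Suppose that an algorithm, given $M$ independent samples of $P_{\ve x}(\ve A)$, fails at some
task with probability at most $\delta^2/16$. Then the task can be solved with failure
probability at most $\delta$ from a fixed number $O(\alpha^{-\ell}(M+\log(1/\delta)))$ of
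samples of $P$.
\end{lemma}

\begin{proof}
Let $L=\lceil\log_2(2/\delta)\rceil$ and $B=\lceil M/L\rceil$. Make $8L$ independent runs, each
of which tries to produce $B$ exact samples from $\lceil6B\alpha^{-\ell}\rceil$ observations. By
Markov's inequality, a run finishes with probability at least $1/2$. By Hoeffding's inequality,
at least $L$ runs finish, except with probability $e^{-9L/4}\le\delta/2$.

Conditioned on finishing, the output of a run has mass function at most
$2P_{\ve x}(\ve A)^{\otimes B}$. The runs remain independent given which of them finish. So on
the outputs of the first $L$ finished runs, the algorithm fails with probability at most
$2^L\delta^2/16\le\delta/4$.
\end{proof}

The empirical distribution of $O((N+\log(1/\delta))/\eps^2)$ samples on $N$ points is
$\eps$-close to the truth with probability $1-\delta$. This gives a bound for marginals that
does not depend on the graph.

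\begin{corollary}\label{cor:marg}
A table that is $\eps$-close to $P_{\ve x}(\ve Y)$ with probability $1-\delta$ can be computed
from $O\bigl((q^{|\ve Y|}+\log(1/\delta))\alpha^{-\ell}\eps^{-2}\bigr)$ samples of $P$.
\end{corollary}

\subsection{Evaluation}

From now on, $G$ has in-degree at most $d$ and c-components of size at most $k$.

\begin{theorem}\label{thm:learn}
From $m=O\bigl((n\Gamma/k+\log(1/\delta))\alpha^{-\ell}\eps^{-2}\bigr)$ samples of $P$, and in
time $\poly(m)$, we can compute a distribution $\wh P$ on $\Sigma^{\ve A}$ such that
$\tv(P_{\ve x}(\ve A),\wh P)\le\eps$ with probability at least $1-\delta$. Evaluating or
sampling $\wh P$ takes $O(n)$ accesses to stored conditional probability tables.
\end{theorem}

This proves Theorem~\ref{thm:inf1}. Indeed, dropping coordinates gives a generator for $\ve Y$,
and $\ve A=\ve Y$ when $\ve Y=\ve V\setminus\ve X$.

Write $P^\star=P_{\ve x}(\ve A)$. By Lemma~\ref{lem:budget}, it suffices to learn $P^\star$ from
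its own samples. We have $P^\star=\prod_{\ve D}Q^\star_{\ve D}$, where $\ve D$ ranges over the
c-components of $G[\ve A]$ and $Q^\star_{\ve D}$ is $Q[\ve D]$ with $\ve x$ substituted. The
table of $Q^\star_{\ve D}$ may have $q^{k(d+1)}$ entries, which can exceed $\Gamma$ by a factor
exponential in $k$. We therefore use the linear constraints that these entries satisfy.

For $i\in\ve A$, let $\mathcal L_i$ be the set of real functions $f(v_i,\ve v_{\Pa(i)\cap\ve A})$
with $\sum_{v_i}f\equiv1$. Let $K_{\ve D}$ be the set of nonnegative functions in the affine hull
of $\{\prod_{i\in\ve D}f_i:f_i\in\mathcal L_i\}$. This convex set contains $Q^\star_{\ve D}$ and
the constant function $q^{-|\ve D|}$. Put $\Delta=\sum_{\ve D}\dim K_{\ve D}$.

\begin{claim}\label{claim:K}
We have $\Delta\le n\Gamma/k$, and members of $K_{\ve D}$ take values in $[0,1]$. For any choice of
$Q_{\ve D}\in K_{\ve D}$, the product $\prod_{\ve D}Q_{\ve D}$ is a distribution on $\Sigma^{\ve A}$,
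whose conditional at $i\in\ve D$ can be computed from $Q_{\ve D}$. Moreover
\begin{equation}\label{eq:rest}
\sum_{\ve v\in\Sigma^{\ve A}}\prod_{\ve D'\ne\ve D}Q_{\ve D'}(\ve v)=q^{|\ve D|}.
\end{equation}
\end{claim}

\begin{proof}
The linear span of $\mathcal L_i$ has dimension at most $1+(q-1)q^d=\Gamma^{1/k}$. For
$Q\in K_{\ve D}$, let $Q^i=\sum_{\ve v_{\ve D_{>i}}}Q$. Then $Q^i$ depends only on $\ve v_{\le i}$, and
$Q^0\equiv1$. These properties hold for products, by summing in reverse topological order, and
they pass to affine combinations. In particular the affine hull misses $0$, so
$\dim K_{\ve D}\le\Gamma^{|\ve D|/k}-1\le|\ve D|\Gamma/k$ by convexity.

Next, $Q=\prod_{i\in\ve D}Q^i/Q^{i-1}$. Each ratio is a conditional distribution of $v_i$ given
earlier variables, if we take it to be uniform when the denominator is zero. This proves the
assertions about values and products. Taking $Q_{\ve D}=q^{-|\ve D|}$ gives \eqref{eq:rest}.
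\end{proof}

Given samples $(\ve v^t)_{t\in I}$, we estimate each factor by its posterior mean under the
uniform measure on $K_{\ve D}$:
\begin{equation}\label{eq:est}
\Lambda_I(Q)=\prod_{t\in I}Q(\ve v^t),\qquad
\wh Q_{\ve D,I}=\frac{\int_{K_{\ve D}}Q\,\Lambda_I(Q)\,dQ}{\int_{K_{\ve D}}\Lambda_I(Q)\,dQ},\qquad
\wh P_I=\prod_{\ve D}\wh Q_{\ve D,I}.
\end{equation}
Each $\wh Q_{\ve D,I}$ is a strictly positive member of $K_{\ve D}$.

\begin{lemma}\label{lem:loo}
For $I=[M+1]$ and any points $\ve v^1,\dots,\ve v^{M+1}$ in the support of $P^\star$,
\[
\sum_{t\in I}\ln\frac{P^\star(\ve v^t)}{\wh P_{I\setminus t}(\ve v^t)}\le\Delta.
\]
\end{lemma}

\begin{proof}
Fix $\ve D$ and drop it from the notation. For $0\le\tau<1$, the map
$Q\mapsto(1-\tau)Q+\tau Q^\star$ sends $K$ into itself. Hence
\[
\int_K\Lambda_I\bigl((1-\tau)Q+\tau Q^\star\bigr)\,dQ\le(1-\tau)^{-\dim K}\int_K\Lambda_I.
\]
The two sides agree at $\tau=0$. Comparing derivatives there gives
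\[
\sum_tQ^\star(\ve v^t)\int_K\Lambda_{I\setminus t}-(M+1)\int_K\Lambda_I\le\dim K\int_K\Lambda_I.
\]
Since $\wh Q_{I\setminus t}(\ve v^t)=\int\Lambda_I/\int\Lambda_{I\setminus t}$, this says that
$\sum_t\bigl(Q^\star(\ve v^t)/\wh Q_{I\setminus t}(\ve v^t)-1\bigr)\le\dim K$. Apply
$\ln y\le y-1$ and sum over $\ve D$.
\end{proof}

Lemma~\ref{lem:loo} holds for every sample, so it remains true after conditioning on a rare
event. This leads to a tail bound.

\begin{lemma}\label{lem:tail}
Draw $2M$ independent samples from $P^\star$. Let $\Phi$ be the average of
$\tv(P^\star,\wh P_I)^2$ over all $I\subseteq[2M]$ of size $M$. With probability at least
$1-\delta$, we have $\Phi\le(\Delta+2\ln(1/\delta))/M$.
\end{lemma}

\begin{proof}
Suppose that the bound fails with probability $\eta>0$. Let $\mu$ be the law of the samples
conditioned on failure. It is exchangeable, since $\Phi$ is symmetric. All expectations and
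entropies below are under $\mu$.

Let $\mu_t$ be the conditional law of $\ve v^{t+1}$ given $\ve v^1,\dots,\ve v^t$, and put
\[
e_t=\E\,\kl(\mu_t,P^\star)=-H(\ve v^{t+1}\mid\ve v^1,\dots,\ve v^t)-\E\ln P^\star(\ve v^1).
\]
By exchangeability, the conditional entropy does not increase with $t$, so
$0\le e_0\le e_1\le\cdots$. By the chain rule,
$\sum_{t<2M}e_t=\kl(\mu,(P^\star)^{\otimes2M})=\ln(1/\eta)$. Thus $e_M\le\ln(1/\eta)/M$.
Exchangeability and Lemma~\ref{lem:loo} give
\[
\E\,\kl(\mu_M,\wh P_{[M]})=e_M+\E\ln\frac{P^\star(\ve v^{M+1})}{\wh P_{[M]}(\ve v^{M+1})}
\le e_M+\frac\Delta{M+1}.
\]
The triangle inequality and Pinsker's inequality give
$\tv(P^\star,\wh P_{[M]})^2\le\kl(\mu_M,P^\star)+\kl(\mu_M,\wh P_{[M]})$. Therefore
\[
\frac{\Delta+2\ln(1/\delta)}M<\E\,\Phi=\E\,\tv(P^\star,\wh P_{[M]})^2\le\frac{\Delta+2\ln(1/\eta)}M,
\]
and $\eta<\delta$.
\end{proof}

\begin{fact}[\cite{DFK91}]\label{fact:dfk}
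Let a convex body in $\mathbb R^N$ be given by a membership oracle, a ball of radius $r$ inside
it, and a bound $R$ on its diameter. One can sample a point of the body, with law $\eta$-close to
uniform, in time $\poly(N,R/r,1/\eta)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Let $\delta'=\delta^2/48$ and $M=\lceil1000(\Delta+2\ln(1/\delta'))/\eps^2\rceil$. By
Lemma~\ref{lem:budget} and Claim~\ref{claim:K}, it suffices to succeed with probability
$1-3\delta'$ given $2M$ samples of $P^\star$. By Lemma~\ref{lem:tail}, $\Phi\le\eps^2/1000$ except
with probability $\delta'$. In that case a random $I$ of size $M$ has
$\tv(P^\star,\wh P_I)\le\eps/10$ with probability at least $0.9$.

To compute $\wh P_I$, note that $\wh Q_{\ve D,I}$ is the $Q$-part of the centroid of the polytope
\[
\{(Q,(\tau_t)_{t\in I}):Q\in K_{\ve D},\ 0\le\tau_t\le Q(\ve v^t)\text{ for all }t\}.
\]
This polytope lies in a unit cube of dimension at most $q^{k(d+1)}+M$, where
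$q^{k(d+1)}\le\Gamma^2$. Within its affine hull, which is found by linear algebra, it contains
the ball of radius $q^{-k}/4$ around $Q=q^{-|\ve D|}$, $\tau_t=q^{-|\ve D|}/2$. Average
polynomially many points drawn by Fact~\ref{fact:dfk}. With probability at least $0.9$, this gives
for every $\ve D$ a member of $K_{\ve D}$ within $\eps/(20nq^k)$ of $\wh Q_{\ve D,I}$ in each entry.
Replacing the factors one at a time and using \eqref{eq:rest}, we see that their product is
$\eps/40$-close to $\wh P_I$. So with probability at least $0.8$ we obtain a candidate that is
$\eps/8$-close to $P^\star$. Call such a candidate good.

Produce $O(\log(1/\delta'))$ candidates independently from the same data. Except with
probability $\delta'$, more than half are good. As in \cite{BGMV20}, estimate all distances
between candidates to $\pm\eps/8$, with total failure probability $\delta'$, using
$\tv(P_1,P_2)=\E_{P_1}\max(0,1-P_2/P_1)$. This requires only samples generated from the
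candidates. Output a candidate whose estimated distance to more than half of the candidates is
at most $3\eps/8$. Every good candidate qualifies. Any candidate that qualifies is
$\eps/2$-close to a good one, and hence $\eps$-close to $P^\star$.
\end{proof}

\begin{remark}
If $q^{k(d+1)}$ is acceptable in place of $\Gamma$, then counting can replace
Fact~\ref{fact:dfk}. By \eqref{eq:sep}, $P^\star$ is a Bayes net in which $i\in\ve D$ has parents
$(\Pa^+(\ve D)\cap\ve A)_{<i}$. Use one factor for each row of each conditional table, ranging
over a simplex and equal to $1$ on samples that do not match the row. Then \eqref{eq:est} is
Laplace's add-one rule and $\Delta\le nq^{k(d+1)}/k$. The proofs of Lemmas~\ref{lem:loo}
and~\ref{lem:tail} are unchanged.
\end{remark}

When $n/\eps$ is small compared with $q^{kd}$, fewer samples suffice if we disregard running
time.

\begin{theorem}\label{thm:sparse}
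$P_{\ve x}(\ve A)$ can be learned to distance $\eps$ with probability $1-\delta$ from
\[
O\left(\frac{n^3q^{k+d}\log q}{\alpha^\ell\eps^4}+\frac{\log(1/\delta)}{\alpha^\ell\eps^2}\right)
\]
samples of $P$.
\end{theorem}

\begin{proof}
We use Maurey's sampling argument. Each $Q^\star_{\ve D}$ is a mixture of the functions
$\prod_{i\in\ve D}1[v_i=h_i(\ve v_{\Pa(i)\cap\ve A})]$, where the $h_i$ are maps into $\Sigma$. These
functions lie in $K_{\ve D}$, and there are at most $q^{|\ve D|q^d}$ of them. Let $\wt Q$ be the
average of $t=\lceil16n^2q^k/\eps^2\rceil$ independent draws from the mixture, so that
$\E|\wt Q-Q^\star_{\ve D}|\le\sqrt{Q^\star_{\ve D}/t}$ pointwise. Let $W$ be a product of one member
of each other $K_{\ve D'}$. By Cauchy--Schwarz and Claim~\ref{claim:K},
\[
\E\sum_{\ve v}W\,|\wt Q-Q^\star_{\ve D}|
\le\Bigl(\frac1t\sum_{\ve v}W\cdot\sum_{\ve v}WQ^\star_{\ve D}\Bigr)^{1/2}
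\le\sqrt{q^k/t}\le\frac\eps{4n}.
\]
Replacing the factors one at a time, we find that $P^\star$ is $\eps/8$-close to a member of a
fixed class $\mathcal H$ with $\ln|\mathcal H|\le tnq^d\ln q$. Given
$O(\ln(|\mathcal H|/\delta)/\eps^2)$ samples, the minimum distance estimate
\cite[Chapter~6]{DL01} has error at most $3\min_{H\in\mathcal H}\tv(P^\star,H)+\eps/2$, except with
probability $\delta^2/16$. Apply Lemma~\ref{lem:budget}.
\end{proof}

\subsection{Examples}

\paragraph{Example 1:}
Let $\ve X$ be a single variable $X$ with no bidirected edges, and let
$\ve Y=\ve V\setminus\ve X$. Algorithm~\ref{algo:match} reads a sample. If $X\ne x$, it waits for a
sample with $X=x$ and the same values $b$ on the parents of $X$. This is ordinary matching. Its
expected cost is $1+\sum_b(1/P(x\mid b)-1)\le\sum_bP(b)/P(b,x)\le1/\alpha$.

\paragraph{Example 2:}
Take $W\to R\to X\to Y$ with $W\leftrightarrow X$ and $W\leftrightarrow Y$, a graph also treated
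in \cite{BGKRV22}. To obtain $P_x(Y)$, Lemma~\ref{lem:inner} fixes $R$ to a value $r$,
marginalizes $W$, and fixes $X$. The resulting procedure is as follows.
\begin{enumerate}
\item Read a sample. If $R\ne r$, replace it by the next sample that has the same value of $W$
and has $R=r$.
\item If this sample has $X=x$, output its value of $Y$. Otherwise start again.
\end{enumerate}
One round costs at most $\sum_w1/P(r\mid w)$ samples in expectation. It succeeds with probability
$\sum_wP(w,r,x)/P(r\mid w)\ge q\alpha\sum_w1/P(r\mid w)$. The same weights appear in both sums,
and the total cost is at most $1/(q\alpha)$. Lemma~\ref{lem:closure} shows that this cancellation
persists at every depth.

\section{Hardness of Learning from Fewer Samples}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $d,q\ge2$, $k,\ell\ge1$, $0<\alpha\le1/q$, $\eps\le1/2000$ and $n\ge8(\ell+k(d+1))$. There is
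an ADMG on $n$ vertices, with in-degree at most $d$ and c-components of size at most $k$, and an
intervention $\ve x$ on $\ell$ variables, such that $P_{\ve x}(\ve V\setminus\ve X)$ is identifiable
and the following hold in the worst case over causal Bayes nets satisfying Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] An exact sampler for $P_{\ve x}$ reads at least $\alpha^{-\ell}$ samples in expectation.
\item[(b)] Learning $P_{\ve x}$ to distance $\eps$ with probability $1-\delta$ takes
$\Omega\bigl((nq^{k+d}/k+\log(1/\delta))\alpha^{-\ell}\eps^{-2}\bigr)$ samples.
\item[(c)] If $n/\eps^2\ge(kq^d)^{18k}$, it takes
$\Omega\bigl((n\Gamma/k+\log(1/\delta))\alpha^{-\ell}\eps^{-2}\bigr)$ samples.
\end{enumerate}
\end{theorem}

The network has four layers.
\begin{enumerate}
\item \emph{Treatments} $X_1,\dots,X_\ell$ are independent sources. Each is $0$ with probability
$\alpha$, and otherwise uniform on the other symbols. The intervention is $\ve x=\ve 0$.
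\item \emph{Gates} $T_1,\dots,T_\ell$ compute $T_j=1[X_1=\dots=X_j=0]$ from $X_j$ and $T_{j-1}$.
\item \emph{Contexts} are $kd$ children of $T_\ell$, written $z=(z_1,\dots,z_k)$ with
$z_i\in\Sigma^d$. If $T_\ell=1$ then $z$ is uniform. Otherwise $z=0$.
\item \emph{Blocks} are $r=\lfloor(n-2\ell-kd)/k\rfloor\ge n/(2k)$ bidirected cliques of size $k$.
The $i$th variable of each block has the $d$ variables of $z_i$ as its parents.
\end{enumerate}
Any remaining vertices are isolated constants. Each treatment is its own c-component and is
$\alpha$-strongly positive. The query is identifiable by Fact~\ref{fact:id}.

Write $y\in\Sigma^k$ for the value of a block. Norms and inner products in this section are taken
under the uniform probability measure. Call a function $u(y,z)$ \emph{realizable} if the hidden
variables and mechanisms of a block can be chosen so that its law given $z$ is
$q^{-k}(1+u(y,z))$. Put $\gamma=500\eps\le1/4$.

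\begin{lemma}\label{lem:fano}
Let $J\ge2^k$, and let $g_1,\dots,g_J$ be orthonormal functions of $(y,z)$ that satisfy
$\sum_yg_j(y,z)=0$, $g_j(y,0)=0$ and $\sum_jg_j^2\le2J$ everywhere. Put $\eta=\gamma/\sqrt{rJ}$.
Suppose that $\eta\sum_j\pm g_j$ is realizable for every choice of signs. Then learning
$P_{\ve x}$ takes $\Omega\bigl((rJ+\log(1/\delta))\alpha^{-\ell}\eps^{-2}\bigr)$ samples.
\end{lemma}

\begin{proof}
Let $N=rJ$, so that $N\ge n\ge32$. For $\sigma\in\{\pm1\}^{r\times J}$, let block $b$ realize
$u_b=\eta\sum_j\sigma_{bj}g_j$, and call the observational distribution $P^\sigma$. Let $P^\circ$
be the one with uniform blocks. Under the intervention, the contexts and blocks have density
$L_\sigma=\prod_b(1+u_b(y^b,z))$ with respect to the uniform measure, and all other variables are
constant. Under $P^\sigma$, the blocks are uniform unless $T_\ell=1$, which has probability
$\alpha^\ell$. Bounding KL divergence by $\chi^2$ divergence in each block gives
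\begin{equation}\label{eq:klsmall}
\kl(P^\sigma,P^\circ)\le\alpha^\ell\sum_b\|u_b\|_2^2=\alpha^\ell\gamma^2.
\end{equation}

Bonami's inequality \cite[Chapter~9]{OD14} states that
$(\E_\sigma f^4)^{1/2}\le\sum_S3^{|S|}\wh f(S)^2$ for any function $f$ of uniform signs. Apply it
to $L_\sigma-1$ at a fixed value of the contexts and blocks:
\[
\Bigl(\E_\sigma(L_\sigma-1)^4\Bigr)^{1/2}\le\prod_b\Bigl(1+3\eta^2\sum_jg_j(y^b,z)^2\Bigr)-1
\le e^{6\gamma^2}-1\le12\gamma^2.
\]
By Markov's inequality, at least half of all $\sigma$ have $\|L_\sigma-1\|_4\le5\gamma$. A Hamming
ball of radius $N/4$ contains at most an $e^{-N/8}$ fraction of all $\sigma$. So we can greedily
choose a set $\mathcal S$ of at least $e^{N/8}/2$ such vectors, with pairwise distances at least
$N/4$.

The functions $g_j(y^b,z)$ are orthonormal over all pairs $(b,j)$, and their inner products with
$L_\sigma$ are $\eta\sigma_{bj}$. For distinct $\sigma,\sigma'\in\mathcal S$, the function
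$f=L_\sigma-L_{\sigma'}$ therefore has $\|f\|_2^2\ge4\eta^2\cdot N/4=\gamma^2$ by Bessel's
inequality. It also has $\|f\|_4\le10\gamma$. By H\"older's inequality,
\[
\tv(P^\sigma_{\ve x},P^{\sigma'}_{\ve x})=\frac{\|f\|_1}2\ge\frac{\|f\|_2^3}{2\|f\|_4^2}
\ge\frac\gamma{200}>2\eps.
\]
So a learner that uses $m$ samples identifies $\sigma\in\mathcal S$ with probability at least $2/3$.
Fano's inequality and \eqref{eq:klsmall} give
$m\alpha^\ell\gamma^2\ge\frac23\ln|\mathcal S|-\ln2\ge N/24$.

The same estimates with $f=L_\sigma-1$ show that $\tv(P^\sigma_{\ve x},P^\circ_{\ve x})>2\eps$ for
$\sigma\in\mathcal S$. So the learner also distinguishes $P^\sigma$ from $P^\circ$, with both error
probabilities at most $\delta$. By the Bretagnolle--Huber inequality \cite[Chapter~2]{Tsy09}, the
sum of these probabilities is at least $\frac12\exp(-m\,\kl(P^\sigma,P^\circ))$. Hence
$m\alpha^\ell\gamma^2\ge\ln(1/(4\delta))$. The two bounds together prove the lemma.
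\end{proof}

For part (c) we need about $\Gamma$ realizable directions, although each hidden variable has only
two children. Put $s=(q-1)q^d$, so that $\Gamma=(1+s)^k$. Let $\phi_0=1$. Let
$\phi_1,\dots,\phi_s$ be the functions $q^{d/2}\psi(y_i)1[z_i=\zeta]$, where $\zeta\in\Sigma^d$
and $\psi$ runs through an orthonormal basis of the mean-zero functions on $\Sigma$. These
functions are orthonormal. Also $\sum_{a\ge1}\phi_a^2=s$ everywhere, and so
$\sum_{a\ge1}|\phi_a|\le s$. For $\ve a\in\{0,\dots,s\}^k$, put
$\phi_{\ve a}=\prod_i\phi_{a_i}(y_i,z_i)$.

\begin{claim}\label{claim:realize}
If $|\theta_{\ve a}|\le\rho:=(4ks^2)^{-k}$ for all $\ve a\ne0$, then
$\sum_{\ve a\ne0}\theta_{\ve a}\phi_{\ve a}$ is realizable.
\end{claim}

\begin{proof}
Set $\theta_0=1$. Let $\ve a|B$ denote $\ve a$ with its entries outside $B$ set to zero. For
$\ve a\ne0$ with support $S$, define $c_{\ve a}$ by induction on $|S|$ through
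\begin{equation}\label{eq:cum}
\theta_{\ve a}=\sum_{B:\ \max S\in B\subseteq S}c_{\ve a|B}\,\theta_{\ve a|(S\setminus B)}.
\end{equation}
Since $\rho\le2^{-k}$, induction gives $|c_{\ve a}|\le\rho+2^{k-1}\cdot2\rho^2\le2\rho$.

For $i<j$, let the hidden variable on the edge $ij$ consist of independent uniform signs
$\xi_{i,j,a}$, $a\in[s]$. Put $w=1/(2ks)$. For $j\in[k]$ and $a\in[s]$, define
\[
W_{j,a}=w\sum_{h>j}\xi_{j,h,a}
+\sum_{\substack{\ve a:\ a_j=a\\ \max\supp(\ve a)=j}}c_{\ve a}
\prod_{i\in\supp(\ve a)\setminus\{j\}}\frac{\xi_{i,j,a_i}}w.
\]
This depends only on the edges at $j$, and $|W_{j,a}|\le kw+2\rho(1+s/w)^{k-1}\le1/s$. Hence
$q^{-1}(1+\sum_aW_{j,a}\phi_a(y_j,z_j))$ is a valid mechanism for the $j$th variable. The law of
the block is then $q^{-k}\sum_{\ve a}\mu_{\ve a}\phi_{\ve a}$, where
$\mu_{\ve a}=\E\prod_{i\in\supp(\ve a)}W_{i,a_i}$.

It remains to check that $\mu$ satisfies \eqref{eq:cum}. Let $\ve a$ have support $S$, let
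$j=\max S$, and expand the factor $W_{j,a_j}$. The signs in its first sum occur in no other factor,
so that sum contributes zero. In its second sum, consider a term indexed by $\ve a'$ with support
$B$. For $i<j$, the only sign with second index $j$ in $W_{i,a_i}$ is in the summand
$w\xi_{i,j,a_i}$. So the term contributes only if $B\subseteq S$ and $\ve a'=\ve a|B$, and each
factor $i\in B\setminus\{j\}$ must then supply that summand. The contribution is
$c_{\ve a|B}\,\mu_{\ve a|(S\setminus B)}$. Thus $\mu=\theta$ by induction on $|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Consider two networks on this graph with constant blocks. In one, every context variable is
always $0$. In the other, every context variable copies $T_\ell$. Their interventional
distributions have disjoint supports. Couple their observations so that they agree whenever
$\ve X\ne\ve 0$. If the sampler stopped before seeing $\ve X=\ve 0$, it would give the same output
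in both networks, so this has probability zero. The expected wait for $\ve X=\ve 0$ is
$\alpha^{-\ell}$.

(b) For $t\in\Sigma^{k-1}$, $\zeta\in\Sigma^d\setminus\{0\}$ and $0\le a<\lfloor q/2\rfloor$, take
\[
g=\sqrt{q^{k+d}/2}\cdot1[y_{<k}=t,\ z_k=\zeta]\cdot\bigl(1[y_k=2a]-1[y_k=2a+1]\bigr).
\]
There are $J\ge q^{k+d}/4\ge2^k$ such functions. They have unit norm and disjoint supports, so
$\sum_jg_j^2\le q^{k+d}/2\le2J$. Every $u=\eta\sum_j\pm g_j$ satisfies $|u|\le\eta\sqrt{2J}\le1$. To
realize $u$, let each of the first $k-1$ variables copy a uniform hidden variable that it shares
with the last one. The last variable then knows $y_{<k}$ and $z_k$, and it takes the value $y_k$
with probability $(1+u)/q$. Lemma~\ref{lem:fano} applies.

(c) The span of the $\phi_{\ve a}$ with $\ve a\ne0$ has dimension $\Gamma-1$, and its members sum
to zero over $y$. Vanishing at $z=0$ imposes at most $q^k-1$ further linear conditions. Let
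$g_1,\dots,g_J$ be an orthonormal basis of the resulting subspace. Since $1+s\ge\max(2q,5)$, we
have $J\ge\Gamma-q^k\ge\Gamma/2\ge2^k$. The pointwise sum of squares of an orthonormal basis does
not depend on the basis, and it can only grow when the space is enlarged. Hence
$\sum_jg_j^2\le\sum_{\ve a}\phi_{\ve a}^2=\Gamma\le2J$.

Every $u=\eta\sum_j\pm g_j$ has coefficients $|\theta_{\ve a}|\le\|u\|_2=\gamma/\sqrt r$. This is at
most $\rho$ when $n/\eps^2\ge5\cdot10^5\,k\,(4ks^2)^{2k}$. That inequality follows from the
hypothesis, because $4ks^2\le(kq^d)^4$ and $5\cdot10^5\,k\le(kq^d)^{10}$. So $u$ is realizable by
Claim~\ref{claim:realize}, and Lemma~\ref{lem:fano} applies.
\end{proof}

\end{document}
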